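\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\as}{\alpha_{\scriptscriptstyle S}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}
\begin{document}

\begin{center}
{\large\bf The heavy-quark contribution\\[2pt]
to the polarized structure function $g_2$ at twist three}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We obtain the order-$\as$ contribution of a quark of mass $m$ to the nucleon
structure function $g_2$, through twist three and for any value of $m^2/Q^2$.
The result is written in terms of gauge-invariant three-gluon and quark--gluon
correlators. Under stated regularity conditions, its first moment is
proportional to the slope of the three-gluon correlator at the origin, so that
the Burkhardt--Cottingham sum rule holds if and only if this slope vanishes. The
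heavy-quark part of $d_2$ is the light-flavour singlet $d_2$ times an
elementary function of $m^2/Q^2$.
\end{abstract}

\bigskip

The gluon contribution to $g_2$ was studied in ref.~\cite{GR} by taking an
off-shell gluon as the target. The Burkhardt--Cottingham (BC) sum
rule~\cite{BC},
\begin{equation}
\int_0^1dx\,g_2(x,Q^2)=0,
\label{bc}
\end{equation}
was found to hold at order $\as$ when the quark mass $m$ and the gluon
virtuality are small compared with $Q$. An off-shell gluon is not a
gauge-invariant state, however, and it does not probe the three-gluon
correlations which enter $g_2$ at twist three. The three-gluon diagrams were
first computed in ref.~\cite{BET}, with $m$ used only as an infrared cutoff.
The complete gluon coefficient function for massless quarks was given in
refs.~\cite{BJLO,BKM}. When $m$ is comparable with $Q$, as is often the case
for charm, only the twist-two part of $g_2$ is known~\cite{BRN}: it is the
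Wandzura--Wilczek (WW) transform~\cite{WW} of the heavy-quark $g_1$ of
ref.~\cite{g1}. Three-gluon effects with massive quarks have been computed for
one-particle inclusive asymmetries~\cite{charm}, but to our knowledge not for
$g_2$.

Here we compute the missing twist-three part, with no approximation in
$\tau=m^2/Q^2$. The result is given in eqs.~(\ref{ww}) and (\ref{main}), its
first moment in eq.~(\ref{first}), and its contribution to $d_2$ in
eq.~(\ref{d2}). We consider the part of the structure functions proportional
to the squared heavy-quark charge $e_Q^2$. We work within the usual light-cone
expansion, with $m$ and $Q$ much larger than the hadronic scale $\Lambda$, and
we neglect twist-four and target-mass corrections.

Let the nucleon move along the positive third axis with momentum $p$, and let
$n$ be a light-like vector with $pn=1$. The photon momentum is $q=\nu n-xp$,
where $\nu=pq=Q^2/(2x)$. For any vector $w$ we write $w_n=nw$, $w_p=pw$, and
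$w^i$ for its transverse components. The symbol $b\cdot e$ denotes the
Euclidean transverse product, while $\tilde b^i=\epsilon^{ij}b^j$ and
$b\times e=\epsilon^{ij}b^ie^j$, with $\epsilon^{12}=1$. The antisymmetric
part of the hadronic tensor is
\begin{equation}
W_A^{\mu\nu}=\frac{i}{\nu}\,\epsilon^{\mu\nu\rho\sigma}q_\rho
\left[g_1S_\sigma+g_2\left(S_\sigma-\frac{qS}{\nu}p_\sigma\right)\right],
\end{equation}
with $S^2=-M_N^2$, so that $S_n$ is twice the nucleon helicity. Let $e$ and
$b^*$ be the polarizations of the incoming and outgoing photons, in the gauge
$e_p=b_p=0$. Then
\begin{equation}
b_\mu W_A^{\mu\nu}e_\nu=i\left[S_n\,g_1\,b\times e
-g_T\,(e_nb-b_ne)\times S\right],\qquad g_T=g_1+g_2 .
\label{comp}
\end{equation}
The overall sign is the usual one, for which $g_1$ measures the excess of
absorption with antiparallel spins.

We write $\Pi^\mu=i\partial^\mu+a^\mu$, with $a^\mu=gA^{\mu}_ct^c$, and use
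coordinates $\lambda n+\sigma p+r_\perp$. In the gauge $a_n=0$ the field
strength $F^i=g\,n_\mu G^{\mu i}$ equals $\partial_\lambda a^i$. Fourier
components are defined by $a(\lambda n)=\int d\xi\,e^{-i\xi\lambda}a(\xi)$,
so that $a^i(\xi)=iF^i(\xi)/\xi$; all poles in momentum fractions are
principal values. We set $a_1=a(\xi_1)$ and so on, $P^i=-i\partial/\partial
r^i$, and $t(X,Y,Z)=\tr([X,Y]Z)$. With the momentum-conserving delta function
removed from the first three, the spin-dependent matrix elements we need are
\begin{align}
\langle\tr a^i(-\xi)\,a^j(\xi)\rangle&=i\pi\as\,\epsilon^{ij}S_n\,
\Delta g(\xi)/\xi,\label{dg}\\
\langle\tr a^i(-\xi)\,[P^l,a^j(\xi)]\rangle&=i\pi\as\,\epsilon^{ij}S^l\,K(\xi),
\label{K}\\
\langle t(F_1^i,F_2^i,b\cdot F_3)\rangle&=-\pi\as\,(b\times S)\,N_{123},
\label{N}\\
\textstyle\sum_q\langle\bar\psi_q(0)\,\sla n\,b\cdot F(\xi)\,\psi_q(0)\rangle
&=(b\times S)\,T(\xi).\label{T}
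\end{align}
Here $\Delta g$ is the gluon helicity distribution,
$N_{123}=N(\xi_1,\xi_2,\xi_3)$ with $\xi_1+\xi_2+\xi_3=0$, and the sum runs
over light flavours. With Wilson lines restored, $N$ and $T$ are the
gauge-invariant three-gluon and quark--gluon correlators. The function $K$
will be eliminated below.

Invariance under $PT$ makes spin-dependent matrix elements of products of
$a(\xi)$ and $P$ imaginary. Together with parity and hermiticity, this fixes
the tensor structures above and shows that the four functions are real, that
$\Delta g$, $K$ and $T$ are even, and that
\begin{equation}
N_{213}=-N_{123},\qquad N(-\xi_1,-\xi_2,-\xi_3)=-N(\xi_1,\xi_2,\xi_3).
\label{sym}
\end{equation}
They all vanish when a momentum fraction exceeds one in modulus. We take $N$ to
be twice continuously differentiable away from the origin.

The coefficient functions follow from the heavy-quark loop in a background
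gluon field~\cite{BB}. We count $a^i$ and $P^i$ as $O(\Lambda)$, and $a_p$ and
$\partial_\sigma$ as $O(\Lambda^2)$; then $g_1$ arises at order $\Lambda^2$
and $g_T$ at order $\Lambda^3$. At least two gluon fields are required by
colour, so the dependence of the field on $\sigma$ can be neglected. The
component $k_p$ of the quark momentum is therefore changed only by the
photons, and it is convenient to use $\lambda$ as a light-front time~\cite{KS}.
For $\chi=\frac12\sla n\sla p\,\psi$, the Dirac equation gives
$\Pi_p(\psi-\chi)=\frac12\sla p\,(m+\gamma\cdot\Pi)\chi$ and
\begin{equation}
i\partial_\lambda\chi=h\chi,\qquad
h=(m-\gamma\cdot\Pi)\,\frac{1}{2\Pi_p}\,(m+\gamma\cdot\Pi).
\label{h}
\end{equation}
We first set $a_p=0$, and return to this component later. Since
$\gamma^i\gamma^j=-\delta^{ij}-is\,\epsilon^{ij}$, where $s=i\gamma^1\gamma^2$
has eigenvalues $\pm1$, we have
\begin{equation}
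h(k_p)=\frac{\Pi\cdot\Pi+m^2+sB}{2k_p},\qquad B=i\epsilon^{ij}\Pi^i\Pi^j .
\end{equation}
In particular, $h$ conserves $s$ even for a massive quark.

The photon is introduced by the shift $\Pi\to\Pi+e$. It takes the quark line
from $k_p=-\bar z\nu$ to $k_p=z\nu$, where $\bar z=1-z$. With
$\kappa=z\bar z$ and $\zeta=1-2z$, it adds $\Gamma/(2\nu\kappa)$ to $h$, where
\begin{equation}
\Gamma=\zeta\,e\cdot\Pi+is\,\tilde e\cdot\Pi+m\,\gamma\cdot e-2\nu\kappa\,e_n .
\label{vertex}
\end{equation}
The outgoing vertex $\bar\Gamma$ is the hermitian conjugate, with $e^*\to b$.

The propagator $(i\partial_\lambda-h)^{-1}$ is retarded for $k_p>0$ and
advanced for $k_p<0$, so only $0<z<1$ contributes to the loop. Each vertex
gives a factor $1/(2\nu\kappa)$, and the measure is
$\nu\,dz\,d^2k/(2\pi)^3$, where $k$ is the transverse loop momentum. In terms
of the pair mass $M^2=(k^2+m^2)/\kappa$, the forward Compton amplitude is
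\begin{equation}
{\cal T}=\frac{e_Q^2}{16\pi^2}\int dM^2\!\int\frac{dz}{\kappa}\;
{\rm Tr}\left[\bar\Gamma\,\frac{1}{Q^2+\cH-2\nu\,i\partial_\lambda-i0}\,
\Gamma\right],
\label{amp}
\end{equation}
where $\cH\Psi=2\nu\,[h(z\nu)\Psi-\Psi h(-\bar z\nu)]$. The symbol Tr includes
the traces over colour and $s$, and the average over the direction of $k$. At
fixed $M$ the range of $z$ is $|\zeta|\le\beta=\sqrt{1-4m^2/M^2}$.

The hadronic tensor is the absorptive part of ${\cal T}$ divided by $2\pi$.
Terms with no denominator that depends on the gluon momenta can therefore be
dropped. On the cut $z$ stays away from 0 and 1, and there are no end-point or
ultraviolet singularities.

For a field independent of $r_\perp$ we have $\Pi^i=k^i+a^i$,
$B=i\epsilon^{ij}a^ia^j$ and $\cH=M^2+\cH_1+\cH_2$, with
\begin{equation}
\cH_1\Psi=\frac{\{k\cdot a,\Psi\}+\zeta\,[k\cdot a,\Psi]}{\kappa},\qquad
\cH_2\Psi=\frac{(a\cdot a+sB)\Psi}{z}+\frac{\Psi(a\cdot a+sB)}{\bar z}.
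\label{H12}
\end{equation}
We define
\begin{equation}
E=Q^2+M^2,\quad y=\frac{Q^2}{E},\quad
u=\frac{k^2}{\kappa E}=1-y-\frac{m^2}{\kappa E},\quad
R(\xi)=\frac{1}{E-2\nu\xi-i0}.
\end{equation}
At the pole of $R(\xi)$ we have $y=x/\xi$ and $\beta^2=1-4\tau y/(1-y)$. Only
three integrals over $z$ will occur. They follow from $\int dz=\beta$,
$\int dz/\kappa=2L$ and $\int dz/\kappa^2=4L+2\beta M^2/m^2$, where
$L=\log[(1+\beta)/(1-\beta)]$:
\begin{align}
C(y)&=\frac14\int\frac{dz}{\kappa}(1+\zeta^2)(1-2u)=(2y-1)L+(3-4y)\beta,
\label{C}\\
D(y)&=\frac12\int\frac{dz}{\kappa}\,\zeta^2u
=(1-y)\left[\frac{3-\beta^2}{2}\,L-3\beta\right],\label{D}\\
H(y)&=\frac12\int\frac{dz}{\kappa}(1-2u)
=\left[y-(1-y)\beta^2\right]L+2(1-y)\beta.\label{H}
\end{align}
These functions are zero for $y\ge1/(1+4\tau)$. At fixed $z$ and $\tau$ one
has $y\,\partial_yu=u-1$, and $u$ vanishes at the ends of the $z$ range. Hence
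\begin{equation}
H=2C+\frac{d}{dy}(yD).
\label{id}
\end{equation}

It is useful to begin with $g_1$. The amplitude for absorbing one gluon is
$\Gamma^{(1)}-2(k\cdot a)\Gamma^{(0)}/(\kappa E)$, where the superscript is
the order in $a$. For a circularly polarized photon,
$\Gamma=(\zeta\pm s)\,e\cdot\Pi+m\gamma\cdot e$. The squared amplitude, summed
over $s$, is $2(1+\zeta^2)(1-u)^2|a|^2$ for antiparallel photon and gluon
spins, and $2(1+\zeta^2)u^2|a|^2$ for parallel spins, plus a mass term common
to both. Using eq.~(\ref{dg}) we get
\begin{equation}
g_1=\frac{e_Q^2\as}{4\pi}\,C\otimes\Delta g,\qquad
(f\otimes g)(x)=\int_x^1\frac{d\xi}{\xi}\,f(x/\xi)\,g(\xi),
\label{g1}
\end{equation}
which is the known result~\cite{g1}.

We now turn to $g_T$, and take $\Gamma=-2\nu\kappa e_n$ and $b$ transverse.
The mass term of $\bar\Gamma$ flips $s$ and drops out of the trace, leaving
$\bar\Gamma=c\cdot\Pi$ with $c=\zeta b-is\tilde b$. The one-gluon amplitudes
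on the two sides are
\begin{equation}
\alpha_L=-\frac{2k\cdot a}{\kappa E},\qquad
\alpha_T=c\cdot a-\frac{2(k\cdot a)(c\cdot k)}{\kappa E}.
\end{equation}
Number the gluons in their order of absorption, and set $R_1=R(\xi_1)$,
$\bar R_3=R(-\xi_3)$. The third-order term of the trace in eq.~(\ref{amp}) is
$-2\nu e_n\cS$, where
\begin{align}
\frac{\cS}{\kappa}=-{\rm Tr}\Big\{&\alpha_T(3)\,\cH_1(2)\,\alpha_L(1)\,
R_1\bar R_3+\frac{1}{\kappa E}\,\alpha_T(3)\,(a\cdot a+sB)_{12}\,\bar R_3
\nonumber\\
&+\frac{c\cdot k}{\kappa E}\,(a\cdot a+sB)_{23}\,\alpha_L(1)\,R_1\Big\}.
\label{third}
\end{align}
Only terms even in both $\zeta$ and $s$ survive the sum over $s$ and the $z$
integration. These are the commutator in $\cH_1$, taken with the term
$\zeta b$ of $c$, and $sB$, taken with $-is\tilde b$. Define
\begin{equation}
X_1=t(b\cdot a_1,a_2^i,a_3^i),\quad X_2=t(a_1^i,b\cdot a_2,a_3^i),\quad
X_3=t(a_1^i,a_2^i,b\cdot a_3).
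\end{equation}
The angular averages are $k^ik^j\to k^2\delta^{ij}/2$ and
$k^ik^jk^lk^r\to k^4(\delta^{ij}\delta^{lr}+\delta^{il}\delta^{jr}
+\delta^{ir}\delta^{jl})/8$. With
$\epsilon^{ij}\tilde b^l=\delta^{il}b^j-\delta^{jl}b^i$, the three terms of
eq.~(\ref{third}) give, in the same order,
\begin{equation}
\cS=\zeta^2\left[u^2(X_1+X_2+X_3)-2uX_3\right]R_1\bar R_3
+\frac{1-u}{E}(X_1-X_2)\bar R_3+\frac{u}{E}(X_3-X_2)R_1 .
\label{S}
\end{equation}

The dependence of the field on $r_\perp$ is needed only to first order, in the
terms with two gluons. As in the massless case~\cite{BJLO}, it requires no new
calculation. Let the gluons carry transverse momenta $\pm l$, and assign
$k\pm l/2$ to the two arcs of the loop between them. The term linear in $l$ is
then obtained from the three-gluon term by the replacement
$a^i(\xi)\to a^i(\xi)+\delta(\xi)P^i$, with the cyclic rule
$\tr(PXY)=\frac12\tr([P,X]Y)$. Thus $t(P,X,Y)=\tr([P,X]Y)$, and $t$ remains
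totally antisymmetric. By eqs.~(\ref{K}) and (\ref{N}), the matrix elements of
$X_3$, $X_1$ and $X_2$ are $i\pi\as(b\times S)$ times $\Phi_{123}$,
$\Phi_{231}$ and $\Phi_{312}$ respectively, where
\begin{equation}
\Phi_{123}=\frac{N_{123}}{\xi_1\xi_2\xi_3}
+K(\xi_3)\left[\delta(\xi_1)-\delta(\xi_2)\right].
\label{Phi}
\end{equation}

The function $\Phi$ is antisymmetric in its first two arguments, and even
under a change of sign of all three. The substitution
$(\xi_1,\xi_2,\xi_3)\to(-\xi_3,-\xi_2,-\xi_1)$ therefore acts as
$R_1\leftrightarrow\bar R_3$, $X_1\leftrightarrow-X_3$, $X_2\to-X_2$. It
removes the $u^2$ term of eq.~(\ref{S}), and turns the rest into
\begin{equation}
\cS\to\zeta^2u\,(X_1-X_3)\,R_1\bar R_3+(1-2u)(X_2-X_3)\,R_1/E .
\end{equation}
In the last term, the exchange $\xi_2\leftrightarrow\xi_3$ replaces $X_2$ by
$-X_3$. Let $\Phi_+=\Phi_{123}+\Phi_{321}$ and
$[d\xi]=d\xi_1d\xi_2d\xi_3\,\delta(\xi_1+\xi_2+\xi_3)$. Comparing with
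eq.~(\ref{comp}), we find
\begin{equation}
g_T=-\frac{e_Q^2\as\,\nu}{8\pi^2}\,{\rm Im}\int dM^2\!\int[d\xi]
\left\{D\,\Phi_+R_1\bar R_3+\frac{2H}{E}\,\Phi_{123}R_1\right\}.
\label{disp}
\end{equation}

Consider first the part of $\Phi$ which contains $N$. Here $\Phi_+$ has no
pole at $\xi_2=0$, because of eq.~(\ref{sym}). We may write
$R_1\bar R_3=(\bar R_3-R_1)/(2\nu\xi_2)$, which by the same substitution is
equivalent to $-R_1/(\nu\xi_2)$. The $M^2$ integral is then done with
${\rm Im}\,R_1=\pi\delta(E-2\nu\xi_1)$.

In the part which contains $K$, the braces in eq.~(\ref{disp}) reduce to
$2K\,[DR/E-DR^2-HR/E]$, up to terms with no cut. Since
${\rm Im}\int dM^2DR^2=-\pi y\,(dD/dy)/E$, the imaginary part is
$2\pi K\,[d(yD)/dy-H]/E=-4\pi KC/E$ by eq.~(\ref{id}). Altogether,
\begin{equation}
g_T=\frac{e_Q^2\as}{4\pi}\left[C\otimes K+\frac12\,D\otimes U
-\frac12\,H\otimes V\right].
\label{gT}
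\end{equation}
Here $U$ and $V$, and a third function $Z$ needed below, are the following even
functions of $\xi=\xi_1$:
\begin{equation}
U=\int d\xi_2\,\frac{N_{123}+N_{321}}{\xi_2^2\,\xi_3},\qquad
V=\frac1\xi\int d\xi_2\,\frac{N_{123}}{\xi_2\,\xi_3},\qquad
Z=-\frac{1}{\xi^2}\int d\xi_2\,\frac{N_{231}}{\xi_2}.
\label{UVZ}
\end{equation}

We still have to include $a_p$, which enters at order $\Lambda^3$ together
with one transverse field. A cut arises only when the two fields are absorbed
at different vertices. Expanding $1/\Pi_p$ in eq.~(\ref{h}), we find that $\cH$
acting on the unit matrix changes by $-\zeta M^2a_p/(\nu\kappa)$. The part of
$\bar\Gamma$ which survives the spin trace changes by
$-(\zeta^2+2\kappa)(k\cdot b)\,a_p/(\nu\kappa)$. The corresponding one-gluon
amplitudes are
\begin{equation}
\alpha_L^p=\frac{(1-y)\zeta}{\nu\kappa}\,a_p,\qquad
\alpha_T^p=-\left(2+\frac{y\zeta^2}{\kappa}\right)\frac{k\cdot b}{\nu}\,a_p .
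\end{equation}
The products $\alpha_T\alpha_L^p$ and $\alpha_T^p\alpha_L$ contain
$\langle\tr b\cdot a(-\xi)\,a_p(\xi)\rangle$ and its complex conjugate (for
real $b$). These are imaginary, and hence opposite. The total is therefore
proportional to
\begin{equation}
\int dz\left[\frac{\zeta^2}{\kappa}(1-y)(1-u)
-u\left(2+\frac{y\zeta^2}{\kappa}\right)\right]
=\int dz\,\frac{\partial(\zeta u)}{\partial z}=0,
\end{equation}
and eq.~(\ref{gT}) is complete. This cancellation is the counterpart of the
fact that the off-shell expressions of ref.~\cite{GR} give $g_1+g_2=0$ at zero
gluon virtuality, for any $m$.

To separate the twists we must express $K$ through $\Delta g$, $N$ and $T$.
The required relation was obtained in refs.~\cite{HTY,KYY}; we rederive it in
order to fix its signs in our conventions. By eq.~(\ref{dg}), the operator
$O=\epsilon^{ij}\tr F^i(0)F^j(\lambda n)$ has the matrix element
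$2\pi i\as S_n\int d\xi\,e^{-i\xi\lambda}\xi\Delta g$. This holds for any
choice of $n$, so we may shift $n$ by a small transverse vector $w$. Then $S_n$
changes by $-w\cdot S$, $\Pi_n$ by $-w\cdot\Pi$, and $\Pi^i$ by $-w^i\Pi_p$.
Since $F^i=-i[\Pi_n,\Pi^i]$, and covariant translations along $n$ are
generated by $-i[\Pi_n,\,\cdot\;]$, we have
\begin{equation}
\delta O=\epsilon^{ij}\,\tr\Big\{\delta F^i(0)F^j(\lambda)
+F^i(0)\,\delta F^j(\lambda)
+i\!\int_0^\lambda\! d\lambda'\,F^i(0)\,[w\cdot\Pi(\lambda'),F^j(\lambda)]\Big\},
\label{dO}
\end{equation}
with $\delta F^i=i[w\cdot\Pi,\Pi^i]-w^i\partial_\lambda a_p$. The field $a_p$
is eliminated by its equation of motion,
\begin{equation}
\partial_\lambda^2a_p+i[\Pi^i,F^i]=g^2\,t^c\sum_q\bar\psi_q\sla n\,t^c\psi_q .
\end{equation}
Take $b=\tilde w$, so that $b\times S=w\cdot S$ and
$\epsilon^{ij}t(a_1^i,w\cdot a_2,a_3^j)=X_1-X_3$. Each of the first two terms
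of eq.~(\ref{dO}) has the matrix element
$-i\pi\as\,w\cdot S\int d\xi\,e^{-i\xi\lambda}\,Y(\xi)$, where
\begin{equation}
Y(\xi_1)=\frac{2T(\xi_1)}{\xi_1}-\int d\xi_2\,(\xi_1\Phi_++\xi_3\Phi_{231}).
\end{equation}
Including the third term, we obtain
\begin{equation}
\int d\xi\,e^{-i\xi\lambda}\,(\xi\Delta g-Y)
=\frac12\int[d\xi]\;\xi_1\xi_3\,\Phi_+\,
\frac{e^{i\xi_1\lambda}-e^{-i\xi_3\lambda}}{\xi_2}.
\end{equation}
The delta functions in eq.~(\ref{Phi}) contribute $2\xi K$ to $Y$, and
$-d(\xi^2K)/d\xi$ to the Fourier transform of the right-hand side. The $N$
term contributes $-\int d\xi_2\,\xi_1\xi_3\Phi_+/\xi_2$ to the latter.
Collecting terms,
\begin{equation}
\xi\frac{dK}{d\xi}=-\Delta g+U+Z+\frac{2T}{\xi^2},\qquad K(1)=0,
\label{LIR}
\end{equation}
which is equivalent to eq.~(35) of ref.~\cite{KYY}.

Inserting the solution of eq.~(\ref{LIR}) in eq.~(\ref{gT}), we arrive at our
result:
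\begin{align}
g_2(x,Q^2)&=-g_1(x,Q^2)+\int_x^1\frac{dx'}{x'}\,g_1(x',Q^2)+\bar g_2(x,Q^2),
\label{ww}\\
\bar g_2(x,Q^2)&=\frac{e_Q^2\as}{4\pi}\left[\frac12\,D\otimes U
-\frac12\,H\otimes V-\hat C\otimes\left(U+Z+\frac{2T}{\xi^2}\right)\right].
\label{main}
\end{align}
Here $\hat C(y)=\int_y^1dy'\,C(y')/y'$, and $C$, $D$, $H$ are given by
eqs.~(\ref{C})--(\ref{H}). The twist-two part has come out in the WW form, in
agreement with ref.~\cite{BRN}. This was not imposed: it relies on
eq.~(\ref{id}), and it tests the sign and normalization of eq.~(\ref{disp}).
Equation~(\ref{main}) is new.

A further test is provided by the massless limit. For $\tau\to0$,
\begin{equation}
D\to(1-y)(L-3),\qquad H\to(2y-1)L+2(1-y),\qquad
L\to\log\frac{Q^2}{m^2}+\log\frac{1-y}{y}.
\label{asym}
\end{equation}
The $\overline{\rm MS}$ coefficient function at factorization scale $Q$ is
given in eq.~(18) of ref.~\cite{BJLO}. Up to a normalization convention, the
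correlator used there is $\xi_1\xi_3\Phi_{123}$, their variables $x,y$ being
our $\xi_1,-\xi_3$. Their formula contains three step functions, for $\xi_1$,
$-\xi_2$ and $-\xi_3$. The symmetries of $\Phi$ allow us to map the second onto
the first, and to antisymmetrize the third in $\xi_1$ and $\xi_2$. Their square
bracket, divided by $-\xi_1\xi_2\xi_3$, then becomes $4(D/\xi_2-H/\xi_1)$ for
the first step function and $2D\,(1/\xi_1-1/\xi_2)$ for the third, with $D$
and $H$ given by eq.~(\ref{asym}) at $m=Q$. These are the weights which follow
from eq.~(\ref{disp}). Thus both the logarithms and the constant terms of the
massless result are recovered, with $m$ in the role of the factorization scale.

We now consider the moments $f^{(J)}=\int_0^1dx\,x^{J-1}f(x)$. At fixed $z$ we
have $u=1-y/y_z$ and $0<y<y_z$, where $y_z=\kappa/(\kappa+\tau)$. Integrating
eqs.~(\ref{C}) and (\ref{D}) over $y$ first, we get
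\begin{equation}
C^{(J)}=\frac{J-1}{4J(J+1)}\int_0^1\frac{dz}{\kappa}\,(1+\zeta^2)\,y_z^J,\qquad
D^{(J)}=\frac{1}{2J(J+1)}\int_0^1\frac{dz}{\kappa}\,\zeta^2\,y_z^J,
\label{mom}
\end{equation}
while eq.~(\ref{id}) gives $H^{(J)}=2C^{(J)}-(J-1)D^{(J)}$. In terms of
$v=\sqrt{1+4\tau}$ and $\ell=\log[(v+1)/(v-1)]$, one has
$\int_0^1dz/(\kappa+\tau)=2\ell/v$. The other integrals follow by
differentiating in $\tau$. In particular,
\begin{equation}
C^{(1)}=H^{(1)}=0,\qquad D^{(1)}=\frac{v\ell}{2}-1>0 .
\label{mom1}
\end{equation}

The BC sum rule is known to be sensitive to the behaviour of the correlators at
small momentum fractions~\cite{BJLO,BKM,PV}. In the present case this
dependence can be made explicit. We assume that $\Delta g$ and $K$ are
integrable at $\xi=0$, and that
\begin{equation}
N_{123}=N_0\,(\xi_1-\xi_2)+O(\rho^{1+\eta}),\qquad
\rho^2=\xi_1^2+\xi_2^2+\xi_3^2\to0,
\label{hyp}
\end{equation}
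for some $0<\eta\le1$, the first and second derivatives of the remainder being
$O(\rho^\eta)$ and $O(\rho^{\eta-1})$. The linear term is the only one allowed
by eq.~(\ref{sym}). We shall show that $U$ and $V$ are then integrable, and
that $U^{(1)}=-\pi^2N_0$. Since $U$ and $V$ are linear in $N$, it is enough to
treat three cases, extending the integrals over $\xi$ to infinity.

Suppose first that $N$ vanishes near the origin. Then at most one $\xi_j$ can
be zero on its support, so $U$ and $V$ are bounded and the order of
integration is immaterial. Symmetrizing in $\xi_1$ and $\xi_3$,
\begin{equation}
2U^{(1)}=\frac12\int[d\xi]\,\frac{N_{123}+N_{321}}{\xi_2^2}
\left(\frac{1}{\xi_1}+\frac{1}{\xi_3}\right)
=-\int[d\xi]\,\frac{N_{123}}{\xi_1\xi_2\xi_3}=0,
\end{equation}
where the last step uses $N_{213}=-N_{123}$.

Suppose next that $N_0=0$. A smooth partition of unity in $\rho$ writes $N$ as
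a sum of functions of the previous type, supported at $\rho\sim2^{-j}$. By
rescaling the $\xi$'s, each of them contributes $O(2^{-j\eta})$ to the
integrals of $|U|$ and $|V|$. The sum converges, and again $U^{(1)}=0$.

Finally, let $N_{123}=N_0(\xi_1-\xi_2)\,e^{-\rho^2/2}$. We use
$1/(\xi_2\xi_3)=-(1/\xi_2+1/\xi_3)/\xi_1$. This shows that $\xi^2V$ is smooth,
even, and zero at $\xi=0$, so that $V$ is bounded. Since
$N_{123}+N_{321}=-3N_0\,\xi_2\,e^{-\rho^2/2}$, it also gives
\begin{equation}
2U^{(1)}=6N_0\,I(1/2),\qquad
I(\theta)=\int\frac{d\xi_1}{\xi_1}\int\frac{d\xi_2}{\xi_2}\,
e^{-\xi_1^2-2\theta\xi_1\xi_2-\xi_2^2}.
\end{equation}
Now $I(0)=0$ and $dI/d\theta=-2\pi/\sqrt{1-\theta^2}$. Hence
$I(1/2)=-\pi^2/3$ and $U^{(1)}=-\pi^2N_0$, as claimed.

Equations~(\ref{g1}), (\ref{gT}) and (\ref{mom1}) now give
\begin{equation}
\int_0^1dx\,g_2(x,Q^2)=-\frac{\pi e_Q^2\as}{8}
\left(\frac{v\ell}{2}-1\right)N_0 .
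\label{first}
\end{equation}
If $N_0=0$, the heavy-quark contribution obeys eq.~(\ref{bc}) for every $m$ and
$Q^2$. Otherwise it violates eq.~(\ref{bc}) for every $m$ and $Q^2$, by an
amount whose mass dependence is fixed. The value of $N_0$, like the validity of
the assumptions leading to eq.~(\ref{first}), is a property of the target which
our calculation does not determine.

The odd moments with $J\ge3$ should involve only local gauge-invariant
operators, and this is indeed the case. From eq.~(\ref{UVZ}),
$U^{(J)}=\frac12\int[d\xi]\,N_{123}\,\hat U/(\xi_1\xi_2\xi_3)$, and likewise
for $V$ and $Z$, with the polynomials
\begin{equation}
\hat U=\frac{\xi_1^J+\xi_3^J}{2\xi_2}-\frac{\xi_2^J+\xi_3^J}{2\xi_1},\qquad
\hat V=\frac{\xi_1^{J-1}-\xi_2^{J-1}}{2},\qquad
\hat Z=\frac{\xi_3^{J-2}(\xi_1-\xi_2)}{2}.
\end{equation}
All three are antisymmetric in $\xi_1,\xi_2$ and vanish at $\xi_3=0$. At
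$\xi_2=0$ they are equal to $\xi_1^{J-1}/2$ times $1-J$, $1$ and $-1$
respectively. Therefore
\begin{equation}
A_J=\frac{\hat U+(J-1)\hat V}{\xi_1\xi_2\xi_3},\qquad
A'_J=\frac{\hat V+\hat Z}{\xi_1\xi_2\xi_3}
\end{equation}
are polynomials of degree $J-4$. These are the only combinations which occur
in the moments of eq.~(\ref{main}):
\begin{align}
\bar g_2^{(J)}=\frac{e_Q^2\as}{4\pi}\Bigg\{&\int[d\xi]\,N_{123}
\left[\frac{D^{(J)}}{4}A_J-\frac{C^{(J)}}{2J}\,(A_J+A'_J)\right]\nonumber\\
&-\frac{C^{(J)}}{J}\int_{-1}^1d\xi\,\xi^{J-3}\,T(\xi)\Bigg\}.
\end{align}
All poles in the momentum fractions have cancelled, so these moments do not
depend on the principal-value prescription. The three-gluon correlator first
appears at $J=5$, where $A_5=\frac52(\xi_1-\xi_2)$ and $A'_5=\xi_1-\xi_2$.

For $J=3$ we have $A_3=A'_3=0$, and only $T$ remains. Its integral is the matrix
element of the local quark--gluon operator which defines $d_2$~\cite{d2}. With
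the normalization $3\bar g_2^{(3)}=\sum_qe_q^2\,d_2^q$ at tree level, one has
$\int_{-1}^1d\xi\,T=4d_2^\Sigma$, where $d_2^\Sigma$ is the sum of $d_2^q$ over
the light flavours. The heavy-quark term $d_2^Q=3\bar g_2^{(3)}/e_Q^2$ is thus
$-(\as/\pi)\,C^{(3)}d_2^\Sigma$, that is,
\begin{equation}
d_2^Q=-\frac{\as}{6\pi}\left[\frac{1+10\tau+42\tau^2+60\tau^3}{v^5}\,\ell
-\frac{5+32\tau+60\tau^2}{2v^4}\right]d_2^\Sigma .
\label{d2}
\end{equation}
By eq.~(\ref{mom}), the square bracket is positive and decreases with $\tau$.
Hence $d_2^Q$ always has the sign opposite to that of $d_2^\Sigma$. For
$\tau\to\infty$ the bracket behaves as $1/(105\tau^3)$. For $\tau\to0$ we find
\begin{equation}
d_2^Q\to-\frac{\as}{4\pi}\left(\frac23\log\frac{Q^2}{m^2}-\frac53\right)
d_2^\Sigma .
\end{equation}
The constant agrees with the term $\frac{10}{3}N_fT_F$ in eq.~(23) of
ref.~\cite{BJLO}, taken for one flavour.

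To conclude, the heavy-quark contribution to $g_2$ at order $\as$ is now
available through twist three at all values of $m^2/Q^2$. It contains the
massive twist-two result and the massless twist-three result as special cases.
Its contribution to $d_2$ involves no new nonperturbative parameter. Under the
regularity conditions stated above, the validity of the BC sum rule for this
contribution is decided by a single number, which does not depend on the quark
mass.

\end{document}
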